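\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\A}{{\rm A}}
\newcommand{\Lie}{{\rm L}}
\newcommand{\G}{{\bf G}}
\newcommand{\bd}{{\bf d}}
\newcommand{\E}{{\cal E}}
\newcommand{\B}{{\cal B}}
\newcommand{\D}{{\cal D}}

\title{Hodge correlators and holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We give a short proof of Goncharov's theorem that the Hodge correlators describe the
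variation of real mixed Hodge structures on the pronilpotent fundamental group of a
punctured curve. We solve one nonlinear Poisson equation on the curve. The solution gives
a flat connection depending on the twistor parameter, and its energy is the generating
series of the correlators. The Stokes formula on the curve shows that this energy is the
Hamiltonian for the change of holonomy along the twistor line. The holonomy is then the
required isomorphism. The differential equations for the correlators follow from it.
\end{abstract}

\section{Introduction}

\subsection{Summary}

Fix a compact Riemann surface $X$, a finite set $S=S^*\sqcup\{s_0\}$ of its points, and a
tangent vector $v_0\ne0$ at $s_0$. The Lie algebra $\pi_1^{\rm nil}(X-S,v_0)$ has a standard
real mixed Hodge structure, defined by iterated integrals. Goncharov \cite{G} built a
second one from the \emph{Hodge correlators}, which are sums over trees of integrals of
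Green functions. His main theorem \cite[\S1.10 and Theorem 9.1]{G} says that the two agree,
as variations, when $(X,S,v_0)$ moves.

The proof in \cite{G} has two stages. The first establishes a Maurer--Cartan equation for
the correlators, using a DG algebra of decorated forests and currents on fibre powers of
the family of curves. Kodani and Terashima \cite{KT} later treated this equation, with
loops allowed, on compactified configuration spaces. The second stage moves the base point,
finds the asymptotics of the correlators at the punctures, and applies the Hain--Zucker
classification of unipotent variations. We know of no other proof of the comparison in
arbitrary genus.

\medskip
We replace both stages by writing the isomorphism down. Let $\alpha$ be the tautological
harmonic form. For each value of the twistor parameter $u$ we solve, in formal series,
$$
\Omega=\alpha+\bigl(u\partial-(1-u)\bar\partial\bigr)\varphi,\qquad
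\bar\partial\partial\varphi=\Omega\wedge\Omega+(\mbox{point charges at }S).
$$
The connection $d-\Omega$ is flat on $X-S$. Let $\rho_u$ be its holonomy. The proof for one
curve consists of three observations.
\begin{enumerate}
\item The generating series of the Hodge correlators is the energy of the potential $\varphi$.
\item The energy is the Hamiltonian of $\partial\rho_u/\partial u$. This is one application
of the Stokes formula on $X$.
\item The map $\rho_1$ respects the Hodge filtration, and $\rho_{1/2}$ is real.
\end{enumerate}
In a family, Griffiths transversality for the standard variation determines the connection
along the base up to its weight $-1$ term, and we compute that term directly. No tree
integral is differentiated along the base, and no result of \cite{G} is used.

\medskip
The connections themselves have a history. They are formal connections in the sense of Chen
\cite{Ch}. For $S=\{s_0\}$ the map $\rho_{1/2}$ is, up to conventions, Kawazumi's harmonic
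Magnus expansion \cite{Kaw}; he also related its weight $-1$ variation to the harmonic
volume. At $u=1$ we get connections of the kind introduced by Brown and Levin \cite{BL} and
by D'Hoker, Hidding and Schlotterer \cite{DHS}. Kodani \cite{Ko} recovered the Brown--Levin
form from the correlators. The closest precedent for the second observation is in genus
zero. There Rossi and Willwacher \cite{RW} join the Knizhnik--Zamolodchikov connection to the
Alekseev--Torossian connection \cite{AT} by a family of propagators, and express the gauge
transformations by graph integrals. Pridham \cite{P} splits real mixed Hodge structures on
homotopy types by related means. Our Poisson equation is a version of the equation of
motion in \cite[\S13]{G}, and the pairing to which we apply the Stokes formula is the
symplectic form of Atiyah and Bott \cite{AB}.

\subsection{Hodge correlators}\label{s:def}

We recall the definitions of \cite{G} and fix all signs.

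\paragraph{Cyclic words and derivations.} Put
$$
V=\gr^WH_1(X-S,\C)=H_1(X,\C)\oplus\bigoplus_{s\in S^*}\C X_s .
$$
Here $X_s$ is the class of a positive loop around $s$. It is real, of Hodge type $(-1,-1)$.
Let $\A$ be the completed tensor algebra of $V$, and $\Lie\subset\A$ the completed free Lie
algebra. Both are bigraded by Hodge type, so they have a weight filtration $W$ and a split
Hodge filtration $F_{\rm st}$. The \emph{degree} is minus the weight. Every assertion below
is meant modulo $W_{-n}$, for each $n$.

Let $\alpha$ be the harmonic $H_1(X,\R)$-valued $1$-form with $\int_\gamma\alpha=[\gamma]$.
Choose a symplectic basis $p_i,q_i$ of $H_1(X,\Z)$, so that
$\int_X\alpha\wedge\alpha=\sum[p_i,q_i]$. Set
$X_{s_0}=-\sum_{s\in S^*}X_s-\sum[p_i,q_i]$.

Write $\tr$ for the projection from words to cyclic words. Let $e$ be one of the generators
$p_i$, $q_i$, $X_s$ $(s\in S^*)$. Let $\delta=\delta_e$ be the derivation which sends $e$ to
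a new letter $\varepsilon$ and kills the other generators. The cyclic derivative of a series
$\Phi$ of cyclic words is defined by
$\delta\Phi=\tr(\frac{\partial\Phi}{\partial e}\varepsilon)$. The Hamiltonian derivation
$\kappa_\Phi$ of $\A$ is
$$
p_i\mapsto\frac{\partial\Phi}{\partial q_i},\qquad
q_i\mapsto-\frac{\partial\Phi}{\partial p_i},\qquad
X_s\mapsto\Bigl[\frac{\partial\Phi}{\partial X_s},X_s\Bigr].
$$
If $\Phi$ has type $(-a-1,-b-1)$ then $\kappa_\Phi$ has type $(-a,-b)$. For a derivation
$\Theta$ we have
$\int_X\tr(\Theta\alpha\wedge\delta\alpha)=\sum\tr(\Theta p_i\,\delta q_i-\Theta q_i\,\delta p_i)$.
Hence $\Theta=\kappa_\Phi$ as soon as there are $c_s\in\A$ such that, for every $\delta$,
\begin{equation}\label{crit}
\Theta X_s=[c_s,X_s]\quad(s\in S^*),\qquad
\delta\Phi=\int_X\tr(\Theta\alpha\wedge\delta\alpha)+\sum_{s\in S^*}\tr(c_s\,\delta X_s).
\end{equation}

\paragraph{The Green function.} At each $s\in S$ choose a holomorphic coordinate $t$
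vanishing at $s$, with $dt(v_0)=1$ if $s=s_0$. Put $\lambda=(2\pi i)^{-1}\log|t|^2$. Write
$[y]$ for the Dirac current at $y$. Let $G_\mu$ be a symmetric Green function of a smooth
volume form $\mu$ of mass one, so that $\bar\partial\partial\, G_\mu(\cdot,y)=[y]-\mu$. It is
imaginary, and differs from $(2\pi i)^{-1}\log|x-y|^2$ by a smooth function near the diagonal.
The Green function normalised by $v_0$ is
\begin{equation}\label{green}
G(x,y)=G_\mu(x,y)-G_\mu(x,s_0)-G_\mu(s_0,y)+c,\qquad
c=\lim_{x\to s_0}\bigl(G_\mu(x,s_0)-\lambda(x)\bigr).
\end{equation}

\paragraph{The correlators.} Put
$$
z=1-u,\qquad w=u,\qquad D=w\partial-z\bar\partial .
$$
On functions, $dD=\bar\partial\partial$ and $\partial D/\partial u=d$.

Let each of $\xi_1,\dots,\xi_n$, $n\ge3$, be a point of $S^*$ or a harmonic $1$-form. Take a
plane trivalent tree $T$ with leaves labelled clockwise by $\xi_1,\dots,\xi_n$, and put a
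variable point of $X$ at each of its $n-2$ internal vertices. If an edge $E$ ends at a form
$\xi_j$, let $\theta_E$ be that form at the other end of $E$. Otherwise let
$\theta_E=(D+du)G(x,y)$, where $x,y$ are the ends of $E$. Define
\begin{equation}\label{cor}
\Cor(\xi_1,\dots,\xi_n)\,du=\sum_T\int_{X^{n-2}}\bigwedge_E\theta_E .
\end{equation}
The edges are ordered by the canonical orientation of $T$. Namely, list any edge first, then
the edges on one side of it, then those on the other, each side in the order in which a
clockwise walk first meets them. All choices differ by even permutations, since each side has
an even number of edges and each of the three subtrees at a vertex has an odd number. For
$n=2$ put $\Cor(s,s')=G(s,s')$ for distinct $s,s'\in S^*$, and zero in all other cases. The
generating series is
\begin{equation}\label{gen}
\E(u)=\sum_{n\ge2}\frac1n\sum_{e_1,\dots,e_n}\Cor(e_1^\vee,\dots,e_n^\vee)\,\tr(e_1\cdots e_n).
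\end{equation}
Here the $e_j$ run through the generators, $X_s^\vee=s$, and
$\alpha=\sum(p_i^\vee p_i+q_i^\vee q_i)$.

Suppose that the labels are $k$ points, $i$ holomorphic forms and $j$ antiholomorphic forms.
The dual word has type $(-a-1,-b-1)$, with $a=i+k-1$ and $b=j+k-1$. The integrand must have
type $(n-2,n-2)$, so it contains $b-1$ operators $w\partial$ and $a-1$ operators
$z\bar\partial$. Therefore
\begin{equation}\label{shape}
\kappa_{\E(u)}=\sum_{a,b\ge1}(a+b-1)\,z^{a-1}w^{b-1}\,\G_{a,b},
\end{equation}
where $\G_{a,b}$ has type $(-a,-b)$ and does not depend on $u$. The sum $\G=\sum\G_{a,b}$ is
the \emph{Green operator}.

\subsection{The comparison theorem}\label{s:thm}

Let $(X,S,v_0)$ now be a holomorphic family over a complex manifold $B$, the points of $S$
being disjoint sections. Then $\A$ and $\Lie$ are sums of variations of real Hodge
structures, with Gauss--Manin connection $\bd$. Give a $(k,l)$-form on $B$ with values of
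Hodge type $(p,q)$ the \emph{bidegree} $(k+p,l+q)$. Then $\bd=\partial'+\partial''$, with
$\partial'$ and $\partial''$ of bidegrees $(1,0)$ and $(0,1)$.

\paragraph{The Green datum.} Let $\nu$ be the differential, on the total space of the
family, of the multivalued $H_1$-valued function $x\mapsto\int_{s_0}^x\alpha$. The two trees
without Green functions contribute the $1$-form
\begin{equation}\label{g00}
g_{0,0}=\kappa_\Psi,\qquad
\Psi=\sum_{s\in S^*}\tr(X_s\,s^*\nu)+\frac13\int_{X/B}\tr(\nu\wedge\nu\wedge\nu).
\end{equation}
The pair $(\G,g_{0,0})$ defines the \emph{twistor connection} on $B\times\C$:
\begin{equation}\label{tw}
\nabla=\bd+d_u+g_{0,0}+\sum_{a,b\ge1}z^{a-1}w^{b-1}
\Bigl((a+b-1)\,\G_{a,b}\,du+(w\partial'-z\partial'')\G_{a,b}\Bigr).
\end{equation}
The pair is a \emph{Green datum} if $\overline{\G}_{a,b}=-\G_{b,a}$, the form $g_{0,0}$ is
real, closed and of bidegree $(0,0)$, and $\nabla$ is flat. The variation attached to a Green
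datum is the bundle $\Lie$ with the connection $\nabla|_{u=1/2}$, the filtration $W$, and
the Hodge filtration obtained by transporting $F_{\rm st}$ from $u=1$ to $u=1/2$.

\paragraph{The standard variation.} We compose paths from right to left. Let $\Pi_x$ be the
completed group algebra of $\pi_1(X-S,x)$ over $\C$, and put $\Pi=\Pi_{v_0}$. The primitive
elements of $\Pi$ form $\pi_1^{\rm nil}\otimes\C$. Let $\gamma_s$ be a positive loop around
$s$, joined to the base point; for $s=s_0$ we take the small loop at $v_0$. We use the
following standard description of the object in the theorem \cite{H1,H2,HZ,D}.
\begin{itemize}
\item[(S1)] The filtration $W$ is multiplicative. It gives weight $-2$ to the free generators
$\gamma_s-1$, $s\in S^*$, and weight $-1$ to the remaining free generators $\gamma-1$, whose
classes form a basis of $H_1(X)$. The rules $\gamma_s-1\mapsto X_s$ and
$\gamma-1\mapsto[\gamma]$ identify $\gr^W\Pi_x$ and $\gr^W\Pi$ with $\A$ as Hodge structures.
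\item[(S2)] Let $x\in X-S$. Consider a homotopy invariant sum of iterated integrals of smooth
$1$-forms on $X-S$, which near $S$ belong to $C^\infty\,dt/t+C^\infty\,d\bar t$. If each term
contains at least $p$ forms of type $(1,0)$, the sum vanishes on $F^{1-p}\Pi_x$.
\item[(S3)] Identify $\Pi_x$ with $\Pi$ along the ray $t>0$ at $s_0$. Then $F^\bullet\Pi$ is the
limit, as $t\to0$, of $\Ad\bigl(\gamma_{s_0}^{\log t/2\pi i}\bigr)F^\bullet\Pi_{x}$.
\item[(S4)] Over $B$ the algebras $\Pi$ form a variation of mixed Hodge structures: the
$F^p$ are holomorphic subbundles satisfying Griffiths transversality.
\end{itemize}

\begin{theorem}[Goncharov]\label{main}
The operators $\G_{a,b}$ are smooth on $B$, and $(\G,g_{0,0})$ is a Green datum on $\Lie$.
The attached variation of real mixed Hodge structures is canonically isomorphic to the
standard variation $\pi_1^{\rm nil}(X-S,v_0)$. The isomorphism respects the Lie bracket and
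is the identity on $\gr^W$.
\end{theorem}

Since the isomorphism is canonical, the theorem applies to the moduli space of triples
$(X,S,v_0)$.

\paragraph{Remark on conventions.} Formula (\ref{cor}) is the twistor normalisation of
\cite[\S7.2]{G}, the one that enters the connection. The correlators of \cite[\S3]{G} are, up
to sign, its integrals over $0\le u\le1$. Our $\kappa_\Phi$ is minus the derivation of
\cite[Lemma 8.2]{G}. The sign printed there results if one composes paths and reads words in
the opposite order, and exchanges $p_i$ with $q_i$.

\subsection{The structure of the paper}

Section \ref{s2} constructs $\Omega$ and identifies $\E$ with the energy. Section \ref{s3}
computes the derivative of the holonomy and compares the Hodge filtrations, which proves the
theorem for one curve. Section \ref{s4} treats families. Apart from elementary analysis on
$X$ and (S1)--(S4), we use only Deligne's bigrading of a mixed Hodge structure, recalled in
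Section \ref{s:smooth}.

\section{Flat connections on a punctured curve}\label{s2}

From now on $u$ is real. In Sections \ref{s2} and \ref{s3} the curve is fixed.

\subsection{Functions with logarithmic singularities}

Near $s\in S$ put
$$
r=|t|,\qquad \ell=\frac{w\log t-z\log\bar t}{2\pi i}.
$$
Then $d\ell=D\lambda$ and $\partial_u\ell=\lambda$, and $\ell$ increases by $1$ around $s$. We
measure forms in a smooth metric on $X$. The symbol $O^*(r^k)$ means $O(r^{k-\sigma})$ for
every $\sigma>0$.

Call a smooth function $f$ on $X-S$ \emph{logarithmic} if $df=m_s\,d\lambda+O^*(1)$ near each
$s\in S$, with a constant $m_s$. Then
$$
f=m_s\lambda+f_s+O^*(r),\qquad Df=m_s\,d\ell+O^*(1),
$$
where $f_s$ is a constant, the \emph{regularised value}. For $s\in S^*$ the function
$f=G(\cdot,s)$ is logarithmic, with $m_s=1$, $m_{s_0}=-1$ and $f_{s_0}=0$. We write $G(s,s)$
for $f_s$.

\begin{lemma}\label{an}
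{\rm (i)} Let $\eta=O^*(r^{-1})$ be a smooth $2$-form on $X-S$. Then
$f=\int_XG(\cdot,y)\eta(y)$ is logarithmic, and $dDf=\eta$ on $X-S$. One has $m_s=0$ for
$s\in S^*$, $m_{s_0}=-\int_X\eta$, and $f_{s_0}=0$.

{\rm (ii)} Let $\beta,\beta'$ be harmonic $1$-forms, and $f,f'$ logarithmic functions. Then
$(\beta+Df)\wedge(\beta'+Df')$ is $O^*(r^{-1})$, and its integral is $\int_X\beta\wedge\beta'$.
\end{lemma}

\begin{proof}
(i) Put $h=\int_XG_\mu(\cdot,y)\eta(y)$. Since $\eta\in L^{3/2}$, the function $h$ is
continuous on $X$. It is smooth on $X-S$ by elliptic regularity. We have
$|d_xG_\mu(x,y)|\le{\rm const}/{\rm dist}(x,y)$, and by scaling
\begin{equation}\label{scale}
\int_\C\frac{d^2y}{|x-y|\,|y|^{1+\sigma}}={\rm const}\cdot|x|^{-\sigma},\qquad 0<\sigma<1 .
\end{equation}
So $dh=O^*(1)$. By (\ref{green}), $f=h-h(s_0)-(G_\mu(\cdot,s_0)-c)\int_X\eta$. All the claims
follow.

(ii) The bound holds because $d\ell\wedge d\ell=0$. On a curve,
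$$
Df\wedge Df'=-zw\,df\wedge df',\qquad Df\wedge\beta'=df\wedge(w\beta'^{\,0,1}-z\beta'^{\,1,0}),
$$
and similarly for $\beta\wedge Df'$. These forms are exact on $X-S$. The boundary terms on
the circles $r={\rm const}$ are $O^*(r)$, since $d\lambda$ vanishes on these circles.
\end{proof}

\subsection{The connection}

Define a $2$-current $J$, a function $\varphi$ and a $1$-form $\Omega$, with values in $\A$, by
\begin{equation}\label{rec}
J=\sum_{s\in S^*}X_s\,[s]+\Omega\wedge\Omega,\qquad
\varphi=\int_XG(\cdot,y)J(y),\qquad
\Omega=\alpha+D\varphi .
\end{equation}
The degree $n$ part of $\Omega\wedge\Omega$ involves only the parts of $\Omega$ of degree
less than $n$. So (\ref{rec}) is a recursion, and by Lemma \ref{an} it has a unique solution,
with logarithmic $\varphi$. The form $\Omega$ takes values in $\Lie$, because
$\Omega\wedge\Omega=\frac12[\Omega,\Omega]$. Lemma \ref{an}(i) gives
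\begin{equation}\label{flat}
d\Omega=\Omega\wedge\Omega\qquad\mbox{on }X-S .
\end{equation}
By Lemma \ref{an}(ii), $\int_X\Omega\wedge\Omega=\sum[p_i,q_i]$. So near every $s\in S$,
including $s_0$,
\begin{equation}\label{loc}
\varphi=\lambda X_s+\varphi_s+O^*(r),\qquad \Omega=X_s\,d\ell+O^*(1),\qquad
\mbox{and}\quad\varphi_{s_0}=0 .
\end{equation}
In each degree these objects are polynomials in $u$. By interpolation, estimates such as
(\ref{loc}) may therefore be differentiated in $u$. In particular $\partial_u\varphi$ is
logarithmic.

\subsection{Hodge correlators as an energy}

The derivation attached to $\tr(X_s^2)$ is zero. So we may, and from now on do, add
$\frac12\sum_{s\in S^*}G(s,s)\tr(X_s^2)$ to $\E$.

\begin{proposition}\label{energy}
The integrals (\ref{cor}) converge absolutely, and
\begin{equation}\label{en}
\E=\frac12\int_{X\times X}G(x,y)\,\tr\bigl(J(x)J(y)\bigr).
\end{equation}
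Consequently
\begin{equation}\label{den}
\delta\E=\sum_{s\in S^*}\tr(\varphi_s\,\delta X_s)
+\int_X\tr\bigl(\varphi\,\delta(\Omega\wedge\Omega)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Iterating (\ref{rec}) writes $J$ and $\Omega$ as sums over rooted plane binary trees $R$ with
labelled leaves. The coefficients $J_R$ and $\Omega_R$ of the word of $R$ are as follows.
A single leaf labelled by a form $\xi$ has $J_R=0$ and $\Omega_R=\xi$. A single leaf labelled
by $s$ has $J_R=[s]$. A tree with branches $R_1,R_2$ has $J_R=\Omega_{R_1}\wedge\Omega_{R_2}$.
In the last two cases $\Omega_R=D\int_XG(\cdot,y)J_R(y)$.

The coefficient of $du$ in (\ref{cor}) is a sum over the edge $E$ that supplies $du$. This
edge carries $G$, and each other edge carries $DG$ or a harmonic form. Each internal vertex
must receive form degree two. Going from the leaves towards $E$, we see that every edge other
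than $E$ must give its degree to its end nearer to $E$. Cut $E$, obtaining rooted trees $R$
and $R'$, and start the canonical order of edges with $E$. Integrating from the leaves
inwards, we find that the term of $(T,E)$ is $\int G(x,y)J_R(x)J_{R'}(y)$. A pair $(T,E)$
with a direction on $E$ is the same as an ordered pair $(R,R')$ with a choice of the first
leaf. The $n$ choices cancel the factor $1/n$ in (\ref{gen}), and the two directions give the
factor $1/2$. This is (\ref{en}).

It remains to justify the use of Fubini's theorem. Let $R$ have more than one leaf. We claim
that the absolute value of the integrand of $J_R(x)$, integrated over the vertices other
than the root $x$, is $O^*(r^{-1})$. Each of the two factors at $x$ is smooth or equals
$D_xG_\mu(x,y_i)-D_xG_\mu(x,s_0)$. In their product the square of $D_xG_\mu(x,s_0)$ vanishes,
and the whole product vanishes if $y_1$ and $y_2$ are the same point of $S^*$. In the remaining
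terms, a factor $D_xG_\mu(x,y_i)$ with $y_i$ variable contributes $O^*(1)$, by induction and
(\ref{scale}). The other factors have at most simple poles, at distinct points. This proves
the claim. The logarithmic kernel $G$ is integrable against such densities.

Finally, (\ref{en}) is a symmetric quadratic expression in $J$. So $\delta\E$ is the pairing
of $\varphi$ with $\delta J$, which is (\ref{den}).
\end{proof}

\section{The holonomy along the twistor line}\label{s3}

\subsection{The holonomy map}

By (\ref{flat}), the equation $dY=\Omega Y$ has invertible multivalued solutions on $X-S$.
On a sector at $s\in S$, (\ref{loc}) gives $d(e^{-\ell X_s}Y)=O^*(1)\,e^{-\ell X_s}Y$, since
powers of $\ell$ are $O^*(1)$. By induction on the degree, $e^{-\ell X_s}Y=C_s+O^*(r)$ for a
constant $C_s$. Thus
\begin{equation}\label{Y}
Y=h\,e^{\ell X_s}C_s,\qquad h=1+O^*(r).
\end{equation}
Normalise $Y$ by $C_{s_0}=1$ on the ray $t>0$, with $\log t$ real. This condition depends on
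$t$ only through $v_0$. For $s\in S^*$, define $C_s$ by continuing $Y$ along the path that
joins $\gamma_s$ to the base point. The solution $Y$ is group-like, because $\Omega$ is
$\Lie$-valued. It is polynomial in $u$ in each degree.

Continuation along a loop $\gamma$ replaces $Y$ by $Y\rho_u(\gamma)$. This defines a
homomorphism of complete Hopf algebras $\rho_u:\Pi\to\A$. We have
\begin{equation}\label{hol}
\rho_u(\gamma)=1+[\gamma]+(\mbox{degree}\ge2),\qquad
\log\rho_u(\gamma_s)=C_s^{-1}X_sC_s .
\end{equation}
By (S1), $\rho_u$ preserves $W$ and is the identity on $\gr^W$. So it is an isomorphism, and
it maps $\pi_1^{\rm nil}\otimes\C$ onto $\Lie$.

Since $G$ is imaginary, complex conjugation turns $DG$ and $\ell$ at the parameter $u$ into
$DG$ and $\ell$ at $1-u$. By (\ref{rec}) it does the same to $\Omega$, and hence to $Y$. So
\begin{equation}\label{real}
\overline{\rho_u}=\rho_{1-u}.
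\end{equation}

\subsection{The derivative of the holonomy}

The following is the key step.

\begin{theorem}\label{key}
One has $(\partial_u+\kappa_{\E(u)})\,\rho_u=0$.
\end{theorem}

\begin{proof}
Put $\Theta=-(\partial_u\rho_u)\circ\rho_u^{-1}$, a derivation of $\A$, and
$\D=\partial_u+\Theta$. Then $\D$ kills every $\rho_u(\gamma)$. Hence
$\chi=(\D Y)Y^{-1}$ is single-valued on $X-S$. Applying $\D$ to $dY=\Omega Y$ gives
\begin{equation}\label{gauge}
\D\Omega=d\chi-[\Omega,\chi].
\end{equation}
Put $c_s=(\D C_s)C_s^{-1}$, so that $c_{s_0}=0$. The operator $\D$ kills
$Z_s=\log\rho_u(\gamma_s)$. By (\ref{hol}) and (\ref{Y}) we have $X_s=C_sZ_sC_s^{-1}$ and
$Y=hC_se^{\ell Z_s}$. Applying $\D$ to these two identities, and using
$\partial_u\ell=\lambda$, we get
\begin{equation}\label{chi}
\Theta X_s=[c_s,X_s],\qquad \chi=\lambda X_s+c_s+O^*(r).
\end{equation}
So $\chi-\varphi$ tends to $c_s-\varphi_s$ at $s$.

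By (\ref{flat}), $d\,\delta\Omega=\delta(\Omega\wedge\Omega)$. Together with (\ref{gauge})
and the cyclicity of $\tr$, this gives
$d\tr(\chi\,\delta\Omega)=\tr(\D\Omega\wedge\delta\Omega)$. Since $\partial D/\partial u=d$,
we also have $\D\Omega-d\varphi=\Theta\alpha+D\D\varphi$. Therefore
\begin{equation}\label{stokes}
d\tr\bigl((\chi-\varphi)\,\delta\Omega\bigr)
=\tr\bigl((\Theta\alpha+D\D\varphi)\wedge(\delta\alpha+D\delta\varphi)\bigr)
-\tr\bigl(\varphi\,\delta(\Omega\wedge\Omega)\bigr).
\end{equation}
Integrate over the complement of small discs around $S$, and let the discs shrink. On the
left use (\ref{loc}), (\ref{chi}) and $c_{s_0}=\varphi_{s_0}=0$. On the right use Lemma
\ref{an}(ii). We obtain
$$
-\sum_{s\in S^*}\tr\bigl((c_s-\varphi_s)\,\delta X_s\bigr)
=\int_X\tr(\Theta\alpha\wedge\delta\alpha)
-\int_X\tr\bigl(\varphi\,\delta(\Omega\wedge\Omega)\bigr).
$$
By (\ref{den}) and (\ref{chi}), this is the criterion (\ref{crit}) for $\Phi=\E$. So
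$\Theta=\kappa_\E$.
\end{proof}

Since $\Theta$ preserves $\Lie$, so does each $\G_{a,b}$. By (\ref{real}),
$\overline{\Theta(u)}=-\Theta(1-u)$. This means that $\overline{\G}_{a,b}=-\G_{b,a}$.

\subsection{The Hodge filtration}

\begin{proposition}\label{hodge}
One has $\rho_1(F^p\Pi)=F^p_{\rm st}$ for all $p$.
\end{proposition}

\begin{proof}
At $u=1$ we have $D=\partial$. So $\Omega^{0,1}=\alpha^{0,1}$, which has values of type
$(0,-1)$, and
$$
\Omega\wedge\Omega=\alpha^{0,1}\wedge\Omega^{1,0}+\Omega^{1,0}\wedge\alpha^{0,1}.
$$
By (\ref{rec}) and induction, $\Omega^{1,0}$ has values of types $(-1,*)$.

Near $s\in S$ write $\Omega^{1,0}=k\,dt/t$. The function $k$ is bounded by (\ref{loc}), and
$\bar\partial k=[\alpha^{0,1},k]$ for $t\ne0$ by (\ref{flat}). If $k$ is smooth at $s$ in
degrees less than $n$, then its degree $n$ part is a smooth function plus a bounded
holomorphic function on the punctured disc. So $k$ is smooth at $s$ in all degrees, and the
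coefficients of $\Omega$ are forms of the kind allowed in (S2).

The holonomy based at $x\in X-S$ is
$$
\rho^x=\Ad(Y(x))\circ\rho_1,\qquad
\rho^x(\gamma)=1+\int_\gamma\Omega+\int_\gamma\Omega\,\Omega+\cdots .
$$
The coefficient in $\rho^x$ of a word of type $(-p,*)$ is a homotopy invariant sum of
iterated integrals, each with exactly $p$ forms of type $(1,0)$. By (S2),
$\rho^x(F^\bullet\Pi_x)\subset F^\bullet_{\rm st}$. Equality holds, because $\rho^x$ is an
isomorphism and the dimensions agree by (S1).

On the ray $t>0$ at $s_0$, formulas (\ref{Y}) and (\ref{hol}) give
$Y(x)=h(x)\,\rho_1\bigl(\gamma_{s_0}^{\log t/2\pi i}\bigr)$. Hence
$$
\rho_1\Bigl(\Ad\bigl(\gamma_{s_0}^{\log t/2\pi i}\bigr)F^\bullet\Pi_x\Bigr)
=\Ad(h(x))^{-1}F^\bullet_{\rm st}.
$$
Let $t\to0$. Since $h(x)\to1$, the claim follows from (S3).
\end{proof}

\paragraph{Conclusion.} By Theorem \ref{key} and (\ref{shape}), the transport of the twistor
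connection from $1$ to $u$ is $P(u)=\rho_u\rho_1^{-1}$. So $\rho_{1/2}$ maps $F^\bullet$ to
$P(1/2)F^\bullet_{\rm st}$. It preserves $W$, and it is real by (\ref{real}). This proves
Theorem \ref{main} when $B$ is a point.

\section{Variations of mixed Hodge structures}\label{s4}

We now have an isomorphism $\rho_u$ in each fibre over $B$. It remains to show that it
carries the flat connection of the local system $\Pi$ to the connection (\ref{tw}).

\subsection{Smoothness}\label{s:smooth}

A real mixed Hodge structure has a unique bigrading $I^{p,q}$ which splits $W$ and $F$ and
satisfies $\overline{I^{q,p}}\equiv I^{p,q}$ modulo $\bigoplus_{a<p,\,b<q}I^{a,b}$. This is
Deligne's bigrading \cite[Theorem 2.13]{CKS}. It is given by
$$
I^{p,q}=F^p\cap W_{p+q}\cap\Bigl(\overline F^q\cap W_{p+q}
+\sum_{j\ge2}\overline F^{q-j+1}\cap W_{p+q-j}\Bigr).
$$
The dimensions of these sums and intersections depend only on the Hodge numbers. So the
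$I^{p,q}$ are smooth subbundles in a variation.

\begin{lemma}\label{smooth}
The operators $\G_{a,b}$ are smooth on $B$, and $\rho_u$ is smooth on $B\times\R$.
\end{lemma}

\begin{proof}
The spaces $\rho_1^{-1}\A^{p,q}$ split $W$ and $F$. By (\ref{real}), the conjugate of
$\rho_1^{-1}\A^{q,p}$ is $\rho_1^{-1}P(0)^{-1}\A^{p,q}$. By (\ref{shape}), $P(0)-1$ strictly
lowers both Hodge indices. So $\rho_1^{-1}\A^{p,q}=I^{p,q}$, and $\rho_1$ is the natural map
$\bigoplus I^{p,q}\to\gr^W\Pi$. Thus $\rho_1$, $\rho_0=\overline{\rho_1}$ and
$P(0)=\rho_0\rho_1^{-1}$ are smooth on $B$.

The component of $P(0)$ of type $(-a,-b)$ is a positive multiple of $\G_{a,b}$ plus a
universal polynomial in the $\G_{a',b'}$ with $a'<a$, $b'<b$. By induction all the $\G_{a,b}$
are smooth. Hence so is $\rho_u=P(u)\rho_1$.
\end{proof}

This relation between $P(0)$ and Deligne's bigrading is the one used in \cite[\S5.3]{G}; see
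also Kapranov \cite{Kap}.

\subsection{The connection along the base}

Pull the local system $\Pi$ back to $B\times\R$, and transfer its connection to $\A$ by
$\rho_u$. By Theorem \ref{key} we get a flat connection
\begin{equation}\label{transf}
\bd+d_u+\Theta\,du+\B(u),\qquad \Theta=\kappa_{\E(u)}.
\end{equation}
Here $\B(u)$ is a $1$-form on $B$ with values in derivations preserving $\Lie$. It strictly
lowers the weight, since $\gr^W\rho_u$ is the identity. Let $\B_{a,b}$ be its component of
bidegree $(-a,-b)$. The values of $\B_{a,b}$ have weight $-a-b-1$, so $a+b\ge0$. The next
lemma is a short form of an argument in \cite[\S5.3]{G}.

\begin{lemma}\label{hor}
The form $\B_{0,0}$ does not depend on $u$, and
$$
\B(u)=\B_{0,0}+\sum_{a,b\ge1}z^{a-1}w^{b-1}(w\partial'-z\partial'')\G_{a,b}.
$$
\end{lemma}

\begin{proof}
By (S4) and Proposition \ref{hodge}, the filtration $F_{\rm st}$ is holomorphic and Griffiths
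transversal for $\bd+\B(1)$. This gives the first of the following conditions, and the second
is its complex conjugate:
\begin{equation}\label{ends}
\B_{a,b}|_{z=0}=0\quad\mbox{if }a>0,\qquad\B_{a,b}|_{w=0}=0\quad\mbox{if }b>0 .
\end{equation}
Flatness of (\ref{transf}) gives $\partial_u\B=\bd\Theta+[\B,\Theta]$. Put $\G_{a,b}=0$ unless
$a,b\ge1$. By (\ref{shape}),
\begin{equation}\label{ode}
\partial_u\B_{a,b}=(a+b)\bigl(z^aw^{b-1}\partial'\G_{a+1,b}
+z^{a-1}w^b\partial''\G_{a,b+1}\bigr)+[\B,\Theta]_{a,b}.
\end{equation}
We show by induction on $a+b$ that $\B_{a,b}=z^aw^bK_{a,b}$, where $K_{a,b}$ does not depend
on $u$ and is zero if $a<0$ or $b<0$. The term $[\B,\Theta]_{a,b}$ involves only the
$\B_{a',b'}$ with $a'<a$, $b'<b$. By induction it is $z^{a-1}w^{b-1}$ times a form independent
of $u$, and it is zero unless $a,b\ge1$.

If $a<0$, or $b<0$, or $a=b=0$, the right side of (\ref{ode}) vanishes, so $\B_{a,b}$ does
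not depend on $u$. In the first two cases the other index is positive, and $\B_{a,b}=0$ by
(\ref{ends}).

In all other cases $\B_{a,b}$ is a polynomial in $u$ of degree at most $a+b$. Its derivative
is divisible by $z^{a-1}$ if $a>0$, and by $w^{b-1}$ if $b>0$. By (\ref{ends}), $\B_{a,b}$ is
divisible by $z^aw^b$, which completes the induction. Comparing the coefficients of
$u^{a+b-1}$ in (\ref{ode}) gives $K_{a,b}=\partial'\G_{a+1,b}-\partial''\G_{a,b+1}$. This is
the stated formula.
\end{proof}

\subsection{The term of weight $-1$}

\begin{lemma}\label{wt1}
One has $\B_{0,0}=g_{0,0}$.
\end{lemma}

\begin{proof}
Restrict the family to a short smooth path in $B$ with parameter $\tau$, and write a dot for
$\partial_\tau$. Choose the coordinates $t$ smoothly in $\tau$. Lift $\partial_\tau$ to a
vector field which kills $t$ near each $s\in S$. Its flow trivialises the family, keeping the
points of $S$ and the coordinates near them fixed. Take the basis $p_i,q_i$ constant. Below a
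subscript $1$ or $2$ denotes the degree.

Put $f=\partial_\tau\int_{s_0}^x\alpha$. This function is single-valued, with $df=\dot\alpha$
and $f(s_0)=0$, and $\nu=\alpha+f\,d\tau$. So (\ref{g00}) reads
$$
\Psi(\partial_\tau)=\Phi:=\int_X\tr(fJ_2),\qquad
J_2=\sum_{s\in S^*}X_s\,[s]+\alpha\wedge\alpha .
$$
By Lemma \ref{hor}, the derivation $\Xi=\B_{0,0}(\partial_\tau)$ is the weight $-1$ part of
$\B(\partial_\tau)$. We check (\ref{crit}) for $\Xi$ and $\Phi$, with $c_s=f(s)$.

The operator $\D=\partial_\tau+\B(\partial_\tau)$ kills every $\rho_u(\gamma)$. By (\ref{hol}),
$\log\rho_u(\gamma_s)=X_s+[X_s,\int_{s_0}^s\alpha]$ up to degree $3$. Applying $\D$ gives
$\Xi X_s=[f(s),X_s]$.

Subtract from $\varphi_2$ a fixed function equal to $\lambda X_s$ near each $s\in S$ and smooth
elsewhere. The difference vanishes at $s_0$ and solves a Poisson equation on $X$ whose data
are smooth in $(x,\tau)$. So it is smooth in $(x,\tau)$. It follows that $Y_1$ and $Y_2$ are
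smooth in $\tau$, and that $\dot\Omega_2$ is smooth on all of $X$. As in Theorem \ref{key},
$\chi=(\D Y)Y^{-1}$ is single-valued and satisfies (\ref{gauge}), now in degrees $\le2$.
Since $\chi_1=f$, the degree $2$ part of (\ref{gauge}) is
\begin{equation}\label{deg2}
\dot\Omega_2+\Xi\alpha=d\chi_2-[\alpha,f].
\end{equation}
Thus $d\chi_2$ extends to a smooth closed form on $X$ with zero periods, and
$\int_X\tr(d\chi_2\wedge\delta\alpha)=0$.

By Lemma \ref{an}(ii), $\int_X\tr(\Omega_2\wedge\delta\alpha)=0$ for all $\tau$. As currents,
$d\Omega_2=J_2+X_{s_0}[s_0]$. Differentiating in $\tau$ and using $f(s_0)=0$, we get
$$
\int_X\tr(\dot\Omega_2\wedge\delta\alpha)=-\int_X\tr(\Omega_2\wedge d\,\delta f)
=-\int_X\tr(J_2\,\delta f).
$$
Also $-\tr([\alpha,f]\wedge\delta\alpha)=\tr(f\,\delta(\alpha\wedge\alpha))$. So pairing
(\ref{deg2}) with $\delta\alpha$ gives
$$
\int_X\tr(\Xi\alpha\wedge\delta\alpha)
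=\int_X\tr\bigl(J_2\,\delta f+f\,\delta(\alpha\wedge\alpha)\bigr)
=\delta\Phi-\sum_{s\in S^*}\tr\bigl(f(s)\,\delta X_s\bigr).
$$
This is (\ref{crit}). Hence $\Xi=\kappa_\Phi=g_{0,0}(\partial_\tau)$.
\end{proof}

\paragraph{Proof of Theorem \ref{main}.} By Lemmas \ref{smooth}, \ref{hor} and \ref{wt1}, the
flat connection (\ref{transf}) is the twistor connection (\ref{tw}). The latter is polynomial
in $u$, so it is flat on $B\times\C$. The form $g_{0,0}=\B_{0,0}$ has bidegree $(0,0)$. It is
real by (\ref{g00}), and it is closed because the weight $-1$ part of the curvature
vanishes. We saw after Theorem \ref{key} that $\overline{\G}_{a,b}=-\G_{b,a}$. So
$(\G,g_{0,0})$ is a Green datum on $\Lie$.

By the definition of (\ref{transf}), the map $\rho_{1/2}$ carries the flat connection on
$\pi_1^{\rm nil}(X-S,v_0)$ to $\nabla|_{u=1/2}$. By Section \ref{s3} it is a real isomorphism
of Lie algebras, it matches the weight and Hodge filtrations, and it is the identity on
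$\gr^W$. It depends only on $(X,S,v_0)$. \qed

\end{document}
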